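# Microlocal hypoellipticity with Colombeau coefficients: the sharp logarithmic criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann, Oberguggenberger and Pilipović proved that a differential operator with Colombeau coefficients is microhypoelliptic if its symbol satisfies hypoelliptic estimates of type $(\rho,\delta)$ with $\delta<\rho$. We prove the same conclusion when the complex zeros of the symbol merely avoid every logarithmic neighbourhood of the relevant real frequencies, and the power gain $|\xi|^{\delta-\rho}$ is replaced by $o(1)$. For constant coefficients our condition is necessary and sufficient, so it characterizes $\mathcal G^\infty$-hypoellipticity in terms of the symbol. For variable coefficients we show that its thresholds are sharp.

## 1. Introduction

### 1.1 Setting

Let $U\subset\mathbb R^n$ be open and let $\Gamma\subset\mathbb R^n\setminus0$ be a nonempty open cone. We use the conventions of [HOP].

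A net $(u_\varepsilon)_{0<\varepsilon\le1}$ in $C^\infty(U)$ is *moderate* if, on each compact set, each derivative is $O(\varepsilon^{-N})$ for some $N$. It is *negligible* if each derivative is locally $O(\varepsilon^\infty)$, that is, $O(\varepsilon^N)$ for all $N$. The Colombeau algebra $\mathcal G(U)$ consists of the moderate nets modulo the negligible ones. Its subalgebra $\mathcal G^\infty(U)$ is defined by requiring, on each compact set, one $N$ for all derivatives.

A point $(x_0,\xi_0)$ lies outside $\mathrm{WF}_g(u)$ if there are a neighbourhood $U_0$ of $x_0$ and a conic neighbourhood $\Gamma_0$ of $\xi_0$ such that, for each $\varphi\in C_c^\infty(U_0)$,
$$\exists N\ \forall l:\qquad \sup_{\xi\in\Gamma_0}(1+|\xi|)^l\,|\widehat{\varphi u_\varepsilon}(\xi)|=O(\varepsilon^{-N}).\tag{1.1}$$
The set $\mathrm{WF}_g(u)$ is empty exactly when $u\in\mathcal G^\infty(U)$.

Let $P=\sum_{|\gamma|\le m}a_\gamma D^\gamma$, with $D=-i\partial$ and $a_\gamma\in\mathcal G(U)$. Fix a representative $p_\varepsilon(x,\xi)=\sum a_{\gamma,\varepsilon}(x)\xi^\gamma$ of its symbol. We call $P$ *microhypoelliptic on $U\times\Gamma$* if
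$$\mathrm{WF}_g(u)\cap(U\times\Gamma)=\mathrm{WF}_g(Pu)\cap(U\times\Gamma)\qquad\text{for all }u\in\mathcal G(U).$$
It is *$\mathcal G^\infty$-hypoelliptic* if, on every open set, $Pu\in\mathcal G^\infty$ implies $u\in\mathcal G^\infty$.

### 1.2 Previous results

A net of numbers has *slow scale* if it is $O(\varepsilon^{-a})$ for every $a>0$.

**Theorem** ([HOP, Theorem 3.2]). *Let $0\le\delta<\rho\le1$ and $m_0\in\mathbb R$. Suppose that for each compact $K\subset U$ there are $q>0$ and slow scale nets $s_\varepsilon^\alpha$ such that*
$$|p_\varepsilon|\ge\varepsilon^q(1+|\xi|)^{m_0},\qquad|\partial_x^\alpha\partial_\xi^\beta p_\varepsilon|\le s^\alpha_\varepsilon\,|p_\varepsilon|\,(1+|\xi|)^{\delta|\alpha|-\rho|\beta|}\quad\text{for all }\alpha,\beta.\tag{1.2}$$
*Each estimate is required on $K\times\Gamma$, for small $\varepsilon$ and for $|\xi|$ beyond a slow scale radius. Then $P$ is microhypoelliptic on $U\times\Gamma$.*

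This extended results of Hörmann and Oberguggenberger [HO]. Later work treated pseudodifferential operators with hypoelliptic symbols of the same type [GGO], slow scale micro-ellipticity [GH], and regularity in the dual of the Colombeau algebra [G1]. These criteria all keep a power gain in $|\xi|$. To my knowledge, (1.2) has remained the most general symbol criterion for differential operators of arbitrary order with variable Colombeau coefficients.

For constant coefficients, Garetto found a necessary condition on the complex zeros of the symbol [G2] and a characterization by fundamental solutions [G3]. She gave sufficient conditions and necessary conditions in [G4]. I know of no earlier condition on the symbol that is both necessary and sufficient.

### 1.3 New results

A *window* is a family of sets
$$W_\varepsilon=\{(x,\xi):\ x\in K,\ \ \xi/|\xi|\in\Sigma,\ \ \varepsilon^{-a}\le|\xi|\le\varepsilon^{-1/a}\},$$
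where $K\subset U$ and $\Sigma\subset\Gamma\cap S^{n-1}$ are compact and $0<a<1$. An asymptotic relation holds *on windows* if, for each window, it holds uniformly on $W_\varepsilon$ as $\varepsilon\to0$. Put
$$Z_\varepsilon(x)=\{\zeta\in\mathbb C^n:p_\varepsilon(x,\zeta)=0\},\qquad d_\varepsilon(x,\xi)=\min\Big\{\operatorname{dist}(\xi,Z_\varepsilon(x)),\ \frac{|\xi|}{\log|\xi|}\Big\},$$
with $\operatorname{dist}(\xi,\emptyset)=\infty$.

**Theorem 1.** *Let $P$ have coefficients in $\mathcal G^\infty(U)$. Assume:*

- **(H0)** *For each compact $K\subset U$ there is $q$ such that $\inf_K\sum_\gamma|a_{\gamma,\varepsilon}|\ge\varepsilon^q$ for small $\varepsilon$.*
- **(H1)** *$\log|\xi|=o(d_\varepsilon)$ on windows.*
- **(H2)** *For each $\alpha\neq0$, $\ \partial_x^\alpha p_\varepsilon=o\big(d_\varepsilon^{|\alpha|}|p_\varepsilon|\big)$ on windows.*

*Then $P$ is microhypoelliptic on $U\times\Gamma$. If $d_\varepsilon\ge|\xi|^\sigma$ on windows for some $\sigma>0$, then (H2) is needed only for $|\alpha|=1$.*

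No rate is required in any $o(\cdot)$, and no uniformity in $\alpha$. The scale $d_\varepsilon$ may vary from point to point over the whole range between $\log|\xi|$ and $|\xi|/\log|\xi|$.

**Corollary 2** (the endpoint $\delta=\rho$, with first derivatives only). *Let $P$ have coefficients in $\mathcal G^\infty(U)$ and satisfy (H0). Suppose that for some $0<\rho<1$,*
$$\nabla_\xi p_\varepsilon=O(|\xi|^{-\rho}|p_\varepsilon|),\qquad\nabla_xp_\varepsilon=o(|\xi|^{\rho}|p_\varepsilon|)\qquad\text{on windows.}$$
*Then $P$ is microhypoelliptic on $U\times\Gamma$.*

This corollary already contains the theorem of [HOP]. Indeed, (1.2) forces the coefficients to lie in $\mathcal G^\infty(U)$ [HOP, Remark 3.3]. Its lower bound at $|\xi|=1/\varepsilon$ gives (H0). On windows, a slow scale net is smaller than every positive power of $|\xi|$, so the corollary applies with exponent $(\rho+\delta)/2$.

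**Theorem 3.** *For $P$ with constant generalized coefficients, the following are equivalent.*

1. *$P$ is microhypoelliptic on $U\times\Gamma$ for every open $U$.*
2. *For some nonempty open $U$, every $u\in\mathcal G(U)$ with $Pu=0$ satisfies $\mathrm{WF}_g(u)\cap(U\times\Gamma)=\emptyset$.*
3. *(H0) holds, and $\operatorname{dist}(\xi,Z_\varepsilon)/\log(1/\varepsilon)\to\infty$ on windows.*

*For $\Gamma=\mathbb R^n\setminus0$, they are also equivalent to $\mathcal G^\infty$-hypoellipticity.*

The logarithmic obstruction behind the necessity of condition 3 is the one in [G2, G3]. The main new point is sufficiency.

Section 7 shows that $o$ cannot be replaced by $O$ in (H1), in (H2), or in Corollary 2. It also shows that the cap $|\xi|/\log|\xi|$ cannot be enlarged by any factor tending to infinity. We treat differential operators only, and do not claim necessity for general variable coefficients.

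### 1.4 Method

With a gain of only $o(1)$, finitely many terms of the parametrix series in [HOP] give no power of $|\xi|$. We instead test $u$ against wave packets adapted to $d_\varepsilon$. The equation bounds each packet coefficient by $o(1)$ times nearby ones, and we iterate this about $\log|\xi|$ times. The main difficulty is to compare packets of different widths without assuming that $d_\varepsilon$ is a temperate weight. Lemma 7 does this by a stopping time argument.

Adapted phase space cells go back to Beals and Fefferman [BF]. Logarithmic gains are familiar from the classical hypoellipticity criteria of Morimoto [M] and Christ [C]. Lemma 4 is a variant of an observation of Vernaeve [V].

## 2. Reduction to one frequency

We use the following fact [H, Lemma 11.1.4]. If $f$ is a nonconstant polynomial of degree at most $m$, with complex zero set $Z$, and $f(\xi)\ne0$, then
$$\operatorname{dist}(\xi,Z)^{-1}\asymp\sum_{\beta\ne0}|\partial^\beta f(\xi)/f(\xi)|^{1/|\beta|}.\tag{2.1}$$
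The constants depend only on $m,n$. For nonzero constant $f$ both sides vanish.

Equivalence of norms on polynomials of degree at most $m$ also gives
$$|\partial^\beta f(\xi)|\le CR^{-|\beta|}\sup\{|f(\eta)|:\eta\in\mathbb R^n,\ |\eta-\xi|\le R\}.\tag{2.2}$$

**Lemma 4.** *For moderate $(u_\varepsilon)$, condition (1.1) holds if and only if, for each $0<a<1$,*
$$\sup\{|\widehat{\varphi u_\varepsilon}(\xi)|:\ \xi\in\Gamma_0,\ \varepsilon^{-a}\le|\xi|\le\varepsilon^{-1/a}\}=O(\varepsilon^\infty).$$

*Proof.* Necessity is clear. For sufficiency, choose $N_0\geq 0$ with $\|\varphi u_\varepsilon\|_{L^1}=O(\varepsilon^{-N_0})$. Fix $l\geq1$ and put $F=(1+|\xi|)^l|\widehat{\varphi u_\varepsilon}|$.

For $|\xi|\le\varepsilon^{-1/l}$ we have $F=O(\varepsilon^{-N_0-1})$. By moderateness, $(1+|\xi|)F=O(\varepsilon^{-N_l})$ for some $N_l$, so $F=O(1)$ for $|\xi|\ge\varepsilon^{-N_l}$. In the remaining range $F=O(\varepsilon^\infty)$ by hypothesis. Thus (1.1) holds with $N=N_0+1$. ∎

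We deduce Theorem 1 from the next proposition. Fix $x_0\in\mathbb R^n$, $0<r\le1/12$ and $M\geq0$. Let $\lambda$ run through a sequence tending to infinity. For each term, let $\xi_*\in\mathbb R^n$ with $|\xi_*|=\lambda$ and $a_\gamma,v\in C_c^\infty(\mathbb R^n)$ be given. Let $P=\sum_{|\gamma|\le m}a_\gamma D^\gamma$ have symbol $p$ and complex zero sets $Z(x)$. Write
$$L=\log\lambda,\qquad\Lambda=\lambda/L,\qquad d(x,\xi)=\min\{\operatorname{dist}(\xi,Z(x)),\Lambda\},$$
$$X_\tau=\overline B(x_0,\tau),\qquad\Xi_\tau=\overline B(\xi_*,\tau\lambda).$$

**Proposition 5.** *Assume the following as $\lambda\to\infty$.*

- **(a)** *$\|\partial^\alpha a_\gamma\|_\infty+\|D^\gamma v\|_\infty=O(\lambda^M)$ for each $\alpha$ and each $|\gamma|\le m$.*
- **(b)** *Uniformly on $X_{5r}\times\Xi_{5r}$ we have $|p|\ge\lambda^{-M}$, $L=o(d)$, and, for $|\alpha|=1$,*
$$\partial_x^\alpha p=o(d^{|\alpha|}|p|).\tag{2.3}$$
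*Moreover, either (2.3) holds there for each $\alpha\ne0$, or $d\ge\lambda^\sigma$ there for a fixed $\sigma>0$.*
- **(c)** *$\widehat{Pv}=O(\lambda^{-\infty})$ uniformly on $\Xi_{5r}$.*

*Then $\widehat{\varphi v}(\xi_*)=O(\lambda^{-\infty})$ for each fixed $\varphi\in C_c^\infty(B(x_0,r))$.*

*Proof of Theorem 1, assuming Proposition 5.* Operators with $\mathcal G^\infty$ coefficients satisfy $\mathrm{WF}_g(Pu)\subset\mathrm{WF}_g(u)$ [HOP, Lemma 3.1].

Conversely, let $(x_0,\xi_0)\in(U\times\Gamma)\setminus\mathrm{WF}_g(Pu)$ with $|\xi_0|=1$. Choose $U_0\subset U$ and $\Gamma_0\subset\Gamma$ as in (1.1) for $Pu$. Choose $r\le1/12$ with $\overline B(x_0,6r)\subset U_0$ and $\overline B(\xi_0,6r)\subset\Gamma_0$. Take $\vartheta\in C_c^\infty(U_0)$ equal to $1$ on $\overline B(x_0,6r)$, and $\vartheta_1\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}\vartheta$.

Fix $0<a<1$ and consider any sequences $\varepsilon_j\to0$ and $\xi_j$ with
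$$\big|\xi_j/|\xi_j|-\xi_0\big|<r,\qquad\varepsilon_j^{-a}\le|\xi_j|\le\varepsilon_j^{-1/a}.$$
We apply the proposition to $\xi_*=\xi_j$, the operator $\vartheta P_{\varepsilon_j}$, and $v=\vartheta_1u_{\varepsilon_j}$.

Since $\varepsilon_j^{-1}\le\lambda^{1/a}$, condition (a) holds for large $M$. For large $j$, the set $X_{5r}\times\Xi_{5r}$ lies in $W_{\varepsilon_j}$ for a fixed window, and $d\asymp d_{\varepsilon_j}$ on it. Lemma 4 gives (c), because $\vartheta P_{\varepsilon_j}v=\vartheta P_{\varepsilon_j}u_{\varepsilon_j}$.

The hypotheses of the theorem give all of (b) except the lower bound for $|p|$, after decreasing $\sigma$ if necessary. Since $d\ge1$, (2.1) gives $|\partial_\xi^\beta p|\le C|p|$. Expanding $p(x,\cdot)$ at $\xi$ then yields $\sum_\gamma|a_{\gamma,\varepsilon_j}(x)|\le C\lambda^m|p(x,\xi)|$. So the lower bound follows from (H0) after increasing $M$.

Hence $\widehat{\varphi u_{\varepsilon_j}}(\xi_j)=O(\varepsilon_j^\infty)$ along all such sequences, for each $\varphi\in C_c^\infty(B(x_0,r))$. By Lemma 4, $(x_0,\xi_0)\notin\mathrm{WF}_g(u)$. ∎

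Sections 3–5 prove Proposition 5. Throughout them, $\lambda$ is large and constants are independent of $\lambda$.

## 3. A length scale on which the symbol is almost constant

**Lemma 6.** *There is a function $\ell:\mathbb R^n\times\mathbb R^n\to[1/\Lambda,1/L]$ such that*
$$|\ell(x,\xi)-\ell(y,\xi)|\le\tfrac14|x-y|,\qquad\Big|\frac1{\ell(x,\xi)}-\frac1{\ell(x,\eta)}\Big|\le|\xi-\eta|,\tag{3.1}$$
*and with the following property. For $(x,\xi)\in X_{3r}\times\Xi_{4r}$ and $\ell=\ell(x,\xi)$, put*
$$Q(z,\theta)=p(x+\ell z,\xi+\theta/\ell)/p(x,\xi).$$
*Then for all $\alpha,\beta$, uniformly in these $(x,\xi)$,*
$$\sup_{|z|\le1}|\partial_z^\alpha\partial_\theta^\beta(Q-1)(z,0)|\to0.\tag{3.2}$$

*Proof.* The estimates in Steps 1–3 are uniform on $X_\tau\times\Xi_\tau$ for every fixed $\tau<5r$. Since $d=o(\lambda)$ and $1/d=o(1)$, moving $\xi$ by $O(d)$ or $x$ by $O(1/d)$ only enlarges $\tau$ by $o(1)$.

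*Step 1: mixed derivatives.* By (2.1), $|\partial_\xi^\beta p|\le Cd^{-|\beta|}|p|$. For $|\eta-\xi|\le d(x,\xi)$, Taylor's formula therefore gives $|p(x,\eta)|\le C|p(x,\xi)|$. Also $d(x,\eta)\le2d(x,\xi)$. Applying (2.2) to $\partial_x^\alpha p(x,\cdot)$, we find that whenever (2.3) holds for $\alpha$,
$$\partial_x^\alpha\partial_\xi^\beta p=o(d^{|\alpha|-|\beta|}|p|)\qquad\text{for all }\beta.\tag{3.3}$$

*Step 2: a smooth version of $1/d$.* Put $\nu=m!$, $e_\beta=\partial_\xi^\beta p/p$ and
$$s=\Big(\Lambda^{-2\nu}+\sum_{1\le|\beta|\le m}|e_\beta|^{2\nu/|\beta|}\Big)^{1/(2\nu)}.$$
Then $s$ is smooth, $s\ge1/\Lambda$, $|e_\beta|\le s^{|\beta|}$, and $s\asymp1/d$ by (2.1). The quotient rule and (3.3) with $|\alpha|=1$ give
$$\nabla_xe_\beta=o(s^{|\beta|-1}),\qquad\nabla_\xi e_\beta=O(s^{|\beta|+1}).$$
Differentiating $s^{2\nu}$, we obtain
$$\nabla_xs=o(1),\qquad\nabla_\xi(1/s)=O(1).\tag{3.4}$$

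*Step 3: (2.3) holds for every $\alpha\ne0$.* Only the case $d\ge\lambda^\sigma$ needs proof. For $|z|\le1$ put
$$f(z)=\frac{p(x+s(x,\xi)z,\xi)}{p(x,\xi)}-1.$$
By (3.4), $s(y,\xi)\ge s(x,\xi)/2$ when $|y-x|\le s(x,\xi)$. Integrating $\nabla_xp/p=o(1/s)$ along segments gives $\sup|f|=o(1)$.

By (a) and (b), the derivatives of $f$ of order $k$ are $O(\lambda^{2M+m-\sigma k})$. This is $o(1)$ for each large $k$. On the unit ball, Taylor's formula and equivalence of norms on polynomials give
$$\|f\|_{C^k}\le C_k\Big(\sup|f|+\max_{|\alpha|=k}\sup|\partial^\alpha f|\Big).$$
So every derivative of $f$ at $0$ tends to zero, which is (2.3).

*Step 4: definition of $\ell$.* We now have (3.3) for all $\alpha\neq0$. By a diagonal argument, choose $\omega\to\infty$ so slowly that, uniformly on $X_{4r}\times\Xi_{4r}$,
$$\omega Ls\to0,\qquad\omega\nabla_xs\to0,\qquad\omega^{|\alpha|}s^{|\alpha|-|\beta|}\,\partial_x^\alpha\partial_\xi^\beta p/p\to0\quad\text{for each }\alpha\ne0\text{ and each }\beta.$$
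Set $\ell=\omega s$ on this product of balls. There $1/\Lambda\le\ell\le1/L$, and (3.1) holds by (3.4) and the choice of $\omega$. Extend $\ell$ by composing with the nearest point projections onto the two balls. This preserves both properties.

On $X_{4r}\times\Xi_{4r}$ we have
$$\ell^{|\alpha|-|\beta|}\,\partial_x^\alpha\partial_\xi^\beta p/p\to0\qquad\text{for }(\alpha,\beta)\ne(0,0),\tag{3.5}$$
since for $\alpha=0$ the modulus is at most $\omega^{-|\beta|}$.

Finally, let $(x,\xi)\in X_{3r}\times\Xi_{4r}$ and $|y-x|\le\ell(x,\xi)$. Then $y\in X_{4r}$ and $\frac34\le\ell(y,\xi)/\ell(x,\xi)\le\frac54$. Integrating $\nabla_xp/p=o(1/\ell)$ gives $p(y,\xi)/p(x,\xi)\to1$. Together with (3.5) at $(y,\xi)$, this proves (3.2). ∎

## 4. Expansion in adapted wave packets

Let $\mathcal D_1$ be the space of smooth functions supported in the closed unit ball. A *packet* with position $x$ and frequency $\xi$ is a function
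$$\Psi(y)=\psi\Big(\frac{y-x}{\ell(x,\xi)}\Big)e^{-iy\cdot\xi},\qquad\psi\in\mathcal D_1,\quad\|\psi\|_{C^{m+2n+3}}\le1.$$

The next lemma estimates a bump of width $t$ by packets. Its point is that nothing is lost when $t$ is much smaller than the packet widths at nearby frequencies.

**Lemma 7.** *Let $x,\xi\in\mathbb R^n$, $0<t\le1/L$ and $A\ge1$. Suppose that $t\le A\,\ell(y,\xi)$ for $|y-x|\le2t$. Let $w$ be continuous, with $|\int w\Psi|\le S$ for all packets whose position is within $2/L$ of $x$. Then for $g\in\mathcal D_1$,*
$$\Big|\int w(y)\,g\Big(\frac{y-x}t\Big)e^{-iy\cdot\xi}\,dy\Big|\le C_{m,n}\,A^n\,\|g\|_{C^{2n+1}}\,S.$$

*Proof.* Replace $w(y)$ by $t^nw(x+ty)e^{-i(x+ty)\cdot\xi}$, and $\ell(y,\eta)$ by $t^{-1}\ell(x+ty,\xi+\eta/t)$. This preserves (3.1), and packets correspond to packets. We may therefore assume
$$x=\xi=0,\qquad t=1,\qquad \ell\le\ell_*,$$
where $\ell_*\ge1$ is the original value of $1/(tL)$. The bound $S$ holds for all packets with position in $\overline B(0,2\ell_*)$.

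*Step 1: an averaging identity.* Take a smooth even function that is positive on $B(0,1/2)$ and zero elsewhere. Let $\phi$ be its convolution square, normalized by $\phi(0)=1$. Then $\phi\in\mathcal D_1$ is positive on the open unit ball, and
$$\phi(y)=\int e^{-iy\cdot\theta}\kappa(\theta)\,d\theta,$$
where $\kappa$ is a Schwartz probability density. The product $\Phi(y)=\prod_{j\ge0}\phi(2^{-j}y)$ converges in $C^\infty$. It belongs to $\mathcal D_1$, is positive on the open unit ball, and satisfies $\Phi(y)=\phi(y)\Phi(y/2)$.

For $j\ge1$ put
$$F_j(\eta)=\int w(y)\Phi(2^{-j}y)e^{-iy\cdot\eta}\,dy,\qquad E_j=\{\eta:2^j\le\ell(0,\eta)\}.$$
The set $E_j$ is empty when $2^j>\ell_*$, and
$$F_j(\eta)=\int\kappa(\theta)F_{j+1}(\eta+2^{-j}\theta)\,d\theta.\tag{4.1}$$

*Step 2: wide bumps.* We claim that if $\eta\notin E_j$, $2^j\le2\ell_*$, and $2^j\le A'\ell(y,\eta)$ for all $|y|\le2^j$, then
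$$|F_j(\eta)|\le C(A')^nS.\tag{4.2}$$

On $\overline B(0,2^j)$ we have $2^j/A'\le\ell(\cdot,\eta)\le\frac542^j$. Choose a maximal family of points $y_i$ in this ball such that the balls $B(y_i,\ell_i/8)$ are disjoint, where $\ell_i=\ell(y_i,\eta)$. There are at most $C(A')^n$ such points. By maximality and (3.1), the balls $B(y_i,\ell_i/2)$ cover $\overline B(0,2^j)$. If $y\in\overline B(y_i,\ell_i)$, then $\frac34\ell_i\le\ell(y,\eta)\le\frac54\ell_i$. Comparing volumes shows that these larger balls have bounded overlap.

Fix $\vartheta\in\mathcal D_1$ equal to $1$ on $B(0,1/2)$, and put
$$\vartheta_i(y)=\vartheta((y-y_i)/\ell_i),\qquad\psi_i=\vartheta_i\prod_{i'<i}(1-\vartheta_{i'}).$$
Then $\sum\psi_i=1$ on $\overline B(0,2^j)$ and $|\partial^\alpha\psi_i|\le C_\alpha\ell_i^{-|\alpha|}$. Since $\ell_i\le\frac542^j$, each function $\psi_i(y)\Phi(2^{-j}y)e^{-iy\cdot\eta}$ is a bounded multiple of a packet with position $y_i$. This proves (4.2).

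*Step 3: stopping.* Put $k=2n+1$ and $\mu_1(\eta)=(1+|\eta|)^{-k}$. Fourier inversion applied to $g/\Phi(\cdot/2)\in\mathcal D_1$ gives
$$\Big|\int wg\Big|\le C\|g\|_{C^k}\int\mu_1|F_1|.$$
Define recursively
$$\mu_{j+1}(\eta)=\int\kappa(\theta)\,(1_{E_j}\mu_j)(\eta-2^{-j}\theta)\,d\theta.$$
By (4.1), $\int_{E_j}\mu_j|F_j|\le\int\mu_{j+1}|F_{j+1}|$. Since $E_j$ is eventually empty,
$$\int\mu_1|F_1|\le\int_{E_1^c}\mu_1|F_1|+\sum_{j\ge1}\int_{E_{j+1}^c}\mu_{j+1}|F_{j+1}|.\tag{4.3}$$
Moreover,
$$\mu_1(\eta-2^{-j}\theta)\le\mu_1(\eta)(1+2^{-j}|\theta|)^k,\qquad\int\kappa(\theta)(1+2^{-j}|\theta|)^k\,d\theta\le1+C2^{-j}.$$
As $\prod_j(1+C2^{-j})$ converges, we have $\mu_j\le C\mu_1$ uniformly in $j$.

*Step 4: summation.* For $|y|\le2$, the hypothesis and (3.1) give $1/\ell(y,\eta)\le A+|\eta|$. By (4.2), the first term on the right of (4.3) is at most
$$CS\int(A+|\eta|)^n\mu_1(\eta)\,d\eta\le CA^nS.$$

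The sum in (4.3) equals
$$\iint\kappa(\theta)\sum_{j\in J(\eta,\theta)}\mu_j(\eta-2^{-j}\theta)\,|F_{j+1}(\eta)|\,d\theta\,d\eta,$$
where $J(\eta,\theta)=\{j\geq1:\eta-2^{-j}\theta\in E_j,\ \eta\notin E_{j+1}\}$.

Let $j\in J(\eta,\theta)$, so that $2^j\le\ell_*$, and let $|y|\le2^{j+1}$. The first inequality of (3.1) gives $\ell(y,\eta-2^{-j}\theta)\ge2^{j-1}$. The second then gives
$$2^{j+1}\le(4+2|\theta|)\,\ell(y,\eta).$$
Hence $|F_{j+1}(\eta)|\le C(1+|\theta|)^nS$ by (4.2). Taking $y=0$, we also get
$$\ell(0,\eta)<2^{j+1}\le(4+2|\theta|)\,\ell(0,\eta).$$
So $J(\eta,\theta)$ has at most $C(1+|\theta|)$ elements. The sum in (4.3) is therefore at most
$$CS\iint\kappa(\theta)(1+|\theta|)^{k+n+1}\mu_1(\eta)\,d\theta\,d\eta\le CS.\qquad∎$$

## 5. Proof of Proposition 5

For $b\in\mathcal D_1$ and $c\in\mathbb R^n$, write $b_c(D)=b((D-c)/\Lambda)$. If $\check b$ is the inverse Fourier transform of $b$, then
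$$b_c(D)w(y)=\int\check b(z)e^{ic\cdot z/\Lambda}w(y-z/\Lambda)\,dz.\tag{5.1}$$
Fix $\chi\in\mathcal D_1$ with $\int\chi=1$, and put $v_c=\chi_c(D)v$. Define
$$S(\tau)=\sup\Big\{\Big|\int v_c\Psi\Big|:\ c\in\Xi_\tau,\ \Psi\text{ a packet with position in }X_\tau\text{ and any frequency}\Big\}.$$
This is nondecreasing in $\tau$. By (a) and (5.1), both $\|v_c\|_\infty$ and $S(\tau)$ are $O(\lambda^M)$, uniformly in $c$ and $\tau$.

Fix $N>0$ and put
$$S^+(\tau)=S(\tau+3/L)+\lambda^{-N}.$$
All estimates below are uniform for $0<\tau\le3r$.

### Step 1: changing the cutoffs

Let $x\in X_\tau$, $c\in\Xi_\tau$, $\xi\in\mathbb R^n$, $0<t\le\ell(x,\xi)$ and $g\in\mathcal D_1$. We claim that, uniformly for $b$ in a bounded subset of $\mathcal D_1$,
$$\Big|\int g\Big(\frac{y-x}t\Big)e^{-iy\cdot\xi}\,b_c(D)v(y)\,dy\Big|\le C\|g\|_{C^{2n+1}}S^+(\tau).\tag{5.2}$$

We have
$$b_c(D)v=\Lambda^{-n}\int_{|c'-c|\le2\Lambda}b_c(D)v_{c'}\,dc',$$
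and these $c'$ lie in $\Xi_{\tau+2/L}$. By (5.1), the left side of (5.2) is at most
$$C\sup_{c'}\int|\check b(z)|\,\Big|\int v_{c'}(y)\,g\Big(\frac{y-x_z}t\Big)e^{-iy\cdot\xi}\,dy\Big|\,dz,\qquad x_z=x-z/\Lambda.$$
The region $|z|>\Lambda/L$ contributes $O(\lambda^{-\infty})\|g\|_\infty$.

If $|z|\le\Lambda/L$, then $x_z\in X_{\tau+1/L}$. For $|y-x_z|\le2t$, (3.1) and $\ell\ge1/\Lambda$ give
$$t/2\le\ell(y+z/\Lambda,\xi)\le(1+|z|)\,\ell(y,\xi).$$
So Lemma 7 applies at $x_z$, with $A=2(1+|z|)$ and $S=S(\tau+3/L)$. Integrating in $z$ proves (5.2).

### Step 2: contraction

We claim that
$$S(\tau)\le o(1)\,S^+(\tau).\tag{5.3}$$
Let $c\in\Xi_\tau$, and let $\Psi(y)=\psi((y-x)/\ell)e^{-iy\cdot\xi}$ be a packet with $x\in X_\tau$ and $\ell=\ell(x,\xi)$.

*Case 1: $|\xi-c|\ge r\lambda$.* The functions
$$b(\theta)=\chi(\theta)\,|\xi-c|^2\,|c+\Lambda\theta-\xi|^{-2}$$
stay in a bounded subset of $\mathcal D_1$, and $v_c=|\xi-c|^{-2}|D-\xi|^2b_c(D)v$. Integrate by parts and apply (5.2) with $g=\Delta\psi$ and $t=\ell$. Since $\ell\ge1/\Lambda$,
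$$\Big|\int v_c\Psi\Big|\le C(\ell|\xi-c|)^{-2}S^+(\tau)\le CL^{-2}S^+(\tau).$$

*Case 2: $|\xi-c|<r\lambda$.* Now $(x,\xi)\in X_{3r}\times\Xi_{4r}$, and we use the equation. Let $P_{(\alpha)}$ be the operator with symbol $\partial_x^\alpha p$.

Apply (5.1) with $b=\chi$ and $w=a_\gamma D^\gamma v$. Expand $a_\gamma(y-z/\Lambda)$ by Taylor's formula to order $k$. Since $(-z)^\alpha\check\chi$ is the inverse Fourier transform of $D^\alpha\chi$, condition (a) gives, in the supremum norm,
$$\chi_c(D)Pv=\sum_{|\alpha|<k}\frac{\Lambda^{-|\alpha|}}{\alpha!}P_{(\alpha)}\,(D^\alpha\chi)_c(D)v+O(\lambda^{2M}\Lambda^{-k}).\tag{5.4}$$
Fix $k>3M+N$. The left side is $O(\lambda^{-\infty})$ by (c), because $\overline B(c,\Lambda)\subset\Xi_{5r}$.

The transpose of $P_{(\alpha)}$ satisfies
$${}^tP_{(\alpha)}\Psi=e^{-iy\cdot\xi}\sum_{|\beta|\le m}\frac{(-D_y)^\beta}{\beta!}\Big[\partial_x^\alpha\partial_\xi^\beta p(y,\xi)\,\psi\Big(\frac{y-x}\ell\Big)\Big].$$
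With $Q$ as in Lemma 6, it follows that
$$\frac{\Lambda^{-|\alpha|}\,{}^tP_{(\alpha)}\Psi}{p(x,\xi)}=e^{-iy\cdot\xi}g_\alpha\Big(\frac{y-x}\ell\Big),$$
where
$$g_\alpha(z)=(\Lambda\ell)^{-|\alpha|}\sum_{|\beta|\le m}\frac{(-D_z)^\beta}{\beta!}\big[\partial_z^\alpha\partial_\theta^\beta Q(z,0)\,\psi(z)\big].$$
By (3.2) and $\Lambda\ell\ge1$, uniformly over the packets considered,
$$\|g_0-\psi\|_{C^{2n+1}}+\sum_{0<|\alpha|<k}\|g_\alpha\|_{C^{2n+1}}=o(1).\tag{5.5}$$

Integrate (5.4) against $\Psi/p(x,\xi)$. Since $|p(x,\xi)|\ge\lambda^{-M}$, we obtain
$$\sum_{|\alpha|<k}\frac1{\alpha!}\int g_\alpha\Big(\frac{y-x}\ell\Big)e^{-iy\cdot\xi}\,(D^\alpha\chi)_c(D)v\,dy=O(\lambda^{3M}\Lambda^{-k})=o(\lambda^{-N}).$$
Write $g_0=\psi+(g_0-\psi)$. The term with $\psi$ is $\int v_c\Psi$. All other terms are $o(1)S^+(\tau)$ by (5.2) and (5.5). This proves (5.3).

### Step 3: iteration

Let $h\to0$ be the factor in (5.3), and assume $h\le1/2$. Starting at $\tau=2r$, apply (5.3) $J=\lfloor rL/3\rfloor$ times. This gives
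$$S(2r)\le h^JS(3r)+\lambda^{-N}.$$
Since $h\to0$ and $J\asymp\log\lambda$, we have $h^J=O(\lambda^{-\infty})$. Also $S(3r)=O(\lambda^M)$. The definition of $S$ does not involve $N$, and $N$ is arbitrary. Hence
$$S(2r)=O(\lambda^{-\infty}).\tag{5.6}$$

### Step 4: conclusion

Take $b\in\mathcal D_1$ equal to $1$ near $0$. Then
$$\widehat{\varphi v}(\xi_*)=\int\varphi\,e^{-iy\cdot\xi_*}\,b_{\xi_*}(D)v\,dy+\int v\,e^{-iy\cdot\xi_*}\,(1-b(-D/\Lambda))\varphi\,dy.$$
The second term is $O(\lambda^{-\infty})$, because $(1-b(-D/\Lambda))\varphi=O(\Lambda^{-\infty})$ in every Schwartz seminorm.

For the first term, write
$$\varphi(y)=\Lambda^n\int_{X_{r+1/\Lambda}}g^x(\Lambda(y-x))\,dx,\qquad g^x(z)=\chi(z)\varphi(x+z/\Lambda).$$
The functions $g^x$ stay in a bounded subset of $\mathcal D_1$. Apply (5.2) with $t=1/\Lambda$ and $\xi=c=\xi_*$. For every $N$, the first term is at most $C_N\Lambda^n(S(2r)+\lambda^{-N})$. By (5.6) it is $O(\lambda^{-\infty})$.

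This proves Proposition 5, and hence Theorem 1. ∎

## 6. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* Let $(x,\xi)$ lie in a window. For small $\varepsilon$, the points $(x,\eta)$ with $|\eta-\xi|\le|\xi|^\rho$ lie in a fixed larger window. Gronwall's inequality gives $|p_\varepsilon(x,\eta)|\le C|p_\varepsilon(x,\xi)|$ at these points. By (H0), $p_\varepsilon(x,\cdot)$ is not the zero polynomial, so $p_\varepsilon(x,\xi)\ne0$.

Now (2.2) and (2.1) give $d_\varepsilon\ge c|\xi|^\rho$. Thus (H1) holds, and (H2) holds for $|\alpha|=1$. Apply Theorem 1 with $\sigma=\rho/2$. ∎

*Proof of Theorem 3.* We use representatives that are constant in $x$, so (H2) is automatic. On windows $\log|\xi|\asymp\log(1/\varepsilon)$, so condition 3 is exactly (H0) together with (H1). Theorem 1 therefore gives $3\Rightarrow1$. The implication $1\Rightarrow2$ is trivial.

Suppose that condition 3 fails. We find a strictly decreasing sequence $\varepsilon_j\to0$, points $\zeta_j\in\mathbb C^n$, a number $0<a<1$ and a unit vector $\xi_0\in\Gamma$ such that
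$$p_{\varepsilon_j}(\zeta_j)=O(\varepsilon_j^\infty),\qquad|\operatorname{Im}\zeta_j|\le C\log(1/\varepsilon_j),$$
$$\varepsilon_j^{-a}\le|\operatorname{Re}\zeta_j|\le\varepsilon_j^{-1/a},\qquad\operatorname{Re}\zeta_j/|\operatorname{Re}\zeta_j|\to\xi_0.$$
If (H0) fails, choose $\varepsilon_j$ with $\sum_\gamma|a_{\gamma,\varepsilon_j}|\le\varepsilon_j^j$, and put $\zeta_j=\xi_0/\varepsilon_j$ for any unit vector $\xi_0\in\Gamma$. Otherwise there are frequencies $\xi_j$ in a fixed window and zeros $\zeta_j\in Z_{\varepsilon_j}$ with $|\zeta_j-\xi_j|\le C\log(1/\varepsilon_j)$. In that case pass to a subsequence and decrease $a$.

Put $u_{\varepsilon_j}(x)=e^{ix\cdot\zeta_j}$, and $u_\varepsilon=0$ for all other $\varepsilon$. This net is moderate, and $Pu=0$ in $\mathcal G(\mathbb R^n)$. For every nonzero test function $\varphi\ge0$,
$$\widehat{\varphi u_{\varepsilon_j}}(\operatorname{Re}\zeta_j)=\int\varphi(x)e^{-x\cdot\operatorname{Im}\zeta_j}\,dx\ge c\,\varepsilon_j^{C'}.$$
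By Lemma 4, $(x,\xi_0)\in\mathrm{WF}_g(u)$ for every $x$. So condition 2 fails.

Finally, let $\Gamma=\mathbb R^n\setminus0$. Then condition 1 implies $\mathcal G^\infty$-hypoellipticity, which in turn implies condition 2. ∎

## 7. Examples and sharpness

In this section $L_\varepsilon=\log(1/\varepsilon)$, and $T=T_\varepsilon>0$ is a moderate net of numbers.

### 7.1 A damped wave operator: (H1) is sharp

Let $n\ge2$ and $x=(x_1,x')$.

**Claim.** *The operator $P=(\partial_1+T_\varepsilon)^2-\Delta_{x'}$ is $\mathcal G^\infty$-hypoelliptic if and only if $T_\varepsilon/L_\varepsilon\to\infty$.*

The symbol is $p=A_+A_-$, where $A_\pm=T+i(\xi_1\pm|\xi'|)$ and $|A_\pm|\ge T$. We have $\partial_{\xi_1}p=i(A_++A_-)$ and $|\nabla_{\xi'}p|=|A_+-A_-|$. Hence $|\partial^\beta p|\le2T^{-|\beta|}|p|$, and (2.1) gives $\operatorname{dist}(\xi,Z_\varepsilon)\ge cT$. On the other hand, $(|\xi'|+iT,\xi')\in Z_\varepsilon$. The claim follows from Theorem 3.

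Taking $T_\varepsilon=L_\varepsilon$ shows that $o$ cannot be replaced by $O$ in (H1).

Now suppose that $T_\varepsilon$ has slow scale and $T_\varepsilon/L_\varepsilon\to\infty$. Let $V_\varepsilon$ be any smooth potential with $\partial^\alpha V_\varepsilon=o(T_\varepsilon^{2+|\alpha|})$ locally uniformly, for every $\alpha$ including $0$. Then $|p+V|\ge|p|/2\ge T^2/2$, and the perturbed symbol has $d_\varepsilon\ge cT$ on windows. By Theorem 1, $P+V$ is microhypoelliptic everywhere.

Each $P_\varepsilon+V_\varepsilon$ is strictly hyperbolic. Condition (1.2) fails near the light cone, because $|\partial_{\xi_1}p/p|\ge1/T$ when $|\xi_1|=|\xi'|$.

### 7.2 Corollary 2 fails with $O$ in place of $o$

We use a Grushin-type construction on $\mathbb R^2$. Put
$$H=D_1^2+x_1^2D_2^2,\qquad P=(H+5iD_2)(H-D_2),\qquad\Gamma=\{|\xi_1|<\xi_2\}.$$
Write $y=x_1\xi_2^{1/2}$, $\eta=\xi_1\xi_2^{-1/2}$ and $R=y^2+\eta^2$. The composition formula gives $p=\xi_2^2f(y,\eta)$, where
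$$f=(R-2)(R+1)+i\big(5(R-1)-4y\eta\big).$$
The real part vanishes only for $R=2$, and there the imaginary part is at least $1$. Hence $|f|\asymp(1+R)^2$. It follows that on $\mathbb R^2\times\Gamma$, for $|\xi|\geq1$,
$$\nabla_\xi p=O(|\xi|^{-1/2}|p|),\qquad\nabla_xp=O(|\xi|^{1/2}|p|).$$

However, $u_\varepsilon=\exp((ix_2-x_1^2/2)/\varepsilon)$ satisfies $(H-D_2)u_\varepsilon=0$. If $\varphi\geq0$ equals $1$ near $0$, then $\widehat{\varphi u_\varepsilon}(0,1/\varepsilon)\ge c\,\varepsilon^{1/2}$. So $Pu=0$, while $(0,(0,1))\in\mathrm{WF}_g(u)$.

### 7.3 (H2) and the cap $|\xi|/\log|\xi|$ are sharp

**Proposition 8.** *Let $T_\varepsilon\to\infty$. The operator $P=-|x|^2\Delta+T_\varepsilon^2$ is microhypoelliptic on $\mathbb R^2\times(\mathbb R^2\setminus0)$ if and only if $T_\varepsilon/L_\varepsilon\to\infty$.*

*Proof.* The symbol $p=|x|^2|\xi|^2+T^2$ satisfies $|\partial_\xi^\beta p|\le C|\xi|^{-|\beta|}p$. Thus $\operatorname{dist}(\xi,Z_\varepsilon(x))\ge c|\xi|$, and $d_\varepsilon=|\xi|/\log|\xi|$ on windows. There we also have
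$$|\partial_x^\alpha p|\le2(|\xi|/T)^{|\alpha|}p=2\Big(\frac{\log|\xi|}T\Big)^{|\alpha|}d_\varepsilon^{|\alpha|}\,p.\tag{7.1}$$
Sufficiency follows from Theorem 1.

For necessity, use the Bessel function $K_0(s)=\int_0^\infty e^{-s\cosh y}\,dy$. For $s\ge1$ it satisfies $K_0(s)\ge e^{-2s}$ and $|K_0^{(k)}(s)|\le C_ke^{-s}$. Write $\xi=e^t(\cos\theta,\sin\theta)$ with $|\theta|\le\pi$, and put
$$R=\big((t-L_\varepsilon)^2+(\theta-2)^2\big)^{1/2},\qquad G=K_0(TR).$$
For $|\theta|\le1$ we have $R\ge1$ and, by Bessel's equation, $(T^2-\partial_t^2-\partial_\theta^2)G=0$. In this region $G$ and each of its derivatives in $(t,\theta)$ are $O(e^{-TR/2})$.

Choose $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. For small $\varepsilon$ define
$$\widehat{u_\varepsilon}(\xi)=|\xi|^{-2}\,\vartheta(\theta)\,\vartheta\big(2(t-L_\varepsilon)/L_\varepsilon\big)\,G.$$
This function is supported in $\varepsilon^{-1/2}\le|\xi|\le\varepsilon^{-3/2}$ and satisfies $|\partial^\alpha\widehat{u_\varepsilon}|\le C_\alpha|\xi|^{-2-|\alpha|}$. Hence $(u_\varepsilon)$ is moderate, and $\||x|^{2k}u_\varepsilon\|_\infty=O(\varepsilon^k)$ for $k\ge1$.

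For every test function $\varphi$ equal to $1$ near $0$, it follows that
$$\widehat{\varphi u_\varepsilon}(1/\varepsilon,0)=\varepsilon^2K_0(2T)+O(\varepsilon^\infty),\qquad K_0(2T)\ge e^{-4T}.$$
If $T_\varepsilon\le CL_\varepsilon$ along a sequence $\varepsilon\to0$, Lemma 4 therefore gives $(0,(1,0))\in\mathrm{WF}_g(u)$.

On the other hand,
$$\widehat{P_\varepsilon u_\varepsilon}=|\xi|^{-2}(T^2-\partial_t^2-\partial_\theta^2)\big(|\xi|^2\widehat{u_\varepsilon}\big).$$
In the cone $|\theta|<1/2$, this vanishes unless $R\ge L_\varepsilon/4$. It is therefore $O(\varepsilon^{T/8})=O(\varepsilon^\infty)$ in that cone. Its supremum over $\mathbb R^2$ is moderate. So its convolution with any Schwartz function is $O(\varepsilon^\infty)$ on $\{|\theta|<1/4,\ |\xi|\ge\varepsilon^{-a}\}$, for each $a>0$. By Lemma 4, $(0,(1,0))\notin\mathrm{WF}_g(Pu)$. ∎

Take $T_\varepsilon=L_\varepsilon$. Then (H0) and (H1) hold, and (7.1) gives (H2) with $O$ in place of $o$, but $P$ is not microhypoelliptic. If the cap in the definition of $d_\varepsilon$ were replaced by $\omega_\varepsilon|\xi|/\log|\xi|$ for any $\omega_\varepsilon\to\infty$, this operator would satisfy all three hypotheses. So the cap cannot be enlarged.
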